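\documentclass[10pt,twocolumn,prl,aps,amssymb,amsmath]{revtex4}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\cG}{{\mathcal G}}

\begin{document}

\title{Dimension-Free Laws for Phase Transitions in Finite Quantum
Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The microcanonical ensemble of pure states with a fixed energy
expectation is analysed for a general finite spectrum. The specific
heat is shown never to increase with temperature, and to lie within
an explicit error of an elementary function with a single jump. The
error depends on neither the dimension nor the excited spectrum, and
is optimal up to a constant factor. The jump marks condensation into
the ground state. The scaling functions of the critical region are
derived, and correct a recently proposed form. A conjecture of
M\"uller, Gross, and Eisert on fluctuations in the ensemble is proved
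up to absolute constants.
\end{abstract}

\maketitle

A phase transition is usually identified with a singularity in a
thermodynamic function. In the canonical ensemble of a finite system
no such singularity occurs. Brody, Hook, and Hughston \cite{bhh}
showed that matters are different if equilibrium is described by the
uniform distribution on the pure states with a given energy
expectation. The density of states is then nonanalytic at the
eigenvalues, and for four levels the specific heat has a jump. For
$n+1$ distinct levels, however, the jump recedes to the $(n-1)$-th
derivative of the energy. The singularities alone therefore do not say
whether a general system changes abruptly, or where, or by how much.

A second approach is to approximate the ensemble at large $n$. This
gives level populations of Rayleigh--Jeans type
\cite{wootters,fine}, and predicts condensation into the ground state
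\cite{fine,reimann}, as for classical waves \cite{baudin}. White,
Winer, and Bernstein \cite{white} have recently proposed a finite-size
scaling form for the condensate. These arguments come without error
bounds. The rigorous estimates of M\"uller, Gross, and Eisert
\cite{mge} concern typical states, and become trivial in the condensed
phase.

Here we prove the following. (i) The specific heat is a nonincreasing
function of the temperature. (ii) \emph{At every finite $n$ it follows
an explicit curve with exactly one second-order transition, to within
an error independent of $n$}, and the condensate obeys a corresponding
finite-size law. These are the main results, equations (\ref{main})
and (\ref{cond}). (iii) For a wide class of spectra, which includes
local spin systems, the transition is rounded according to universal
functions; that of the condensate differs from the form given in
\cite{white}. (iv) Fluctuations are governed by the largest eigenvalue
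of the density matrix, as conjectured in \cite{mge}.

We first recall the geometry of the density of states. Counting sign
changes then gives (i), and a rescaling of the energy surface gives an
exact equipartition law. Together these yield (ii). We go on to treat
the critical region and some examples, and end with the fluctuations.

\textbf{Density of states}. Let the Hamiltonian have eigenvalues
$0=E_0\le E_1\le\cdots\le E_n$, and set $k_B=1$. For a uniformly
distributed unit vector $\psi$, written in the energy basis, the
populations $p_k=|\psi_k|^2$ are uniform on the $n$-simplex, and the
phases are independent and uniform. The ensemble of \cite{bhh} is
obtained by conditioning on $\sum_kE_kp_k=E$, and we denote its
averages by $\langle\cdot\rangle$. The density of states $\Omega(E)$
is proportional to the volume of this section of the simplex. The
temperature is $T=\Omega/\Omega'$, and the specific heat is
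$C=\rd E/\rd T$, read as a one-sided derivative where necessary. We
consider $T>0$; negative temperatures follow on reversing the sign of
the Hamiltonian.

Three known facts will be used. (a) $\Omega$ is a B-spline with knots
$E_k$ \cite{curry,dunkl}. It is positive on $(0,E_n)$, polynomial of
degree at most $n-1$ between eigenvalues, and of class
$C^{n-1-\delta}$ at an eigenvalue of multiplicity $\delta$. (b) By
Brunn's theorem, $\Omega^{1/(n-1)}$ is concave on $[0,E_n]$. More
generally, linear images of log-concave distributions are log-concave
\cite{gardner}. (c) If log-concave probability densities converge
weakly to a density $f$, then they converge in $L^1$ with any
polynomial weight. In the interior of the support of $f$ they converge
pointwise, and their one-sided derivatives converge to $f'$ wherever
it exists \cite{cule}.

Our only standing assumption is that no multiplicity exceeds $n-2$.
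This makes $\Omega'$ continuous, so that the temperature is well
defined. If $E^*$ is the first zero of $\Omega'$ in $(0,E_n)$, then
$T(E)$ is continuous and positive on $(0,E^*)$, with limits $0$ and
$\infty$ at the two ends.

\textbf{Specific heat}. We show that \emph{$T(E)$ is convex on
$(0,E^*)$, with slope at least $1/(n-1)$}. Hence $0<C\le n-1$, and $C$
is nonincreasing in $T$. The method is the zero-counting familiar from
spline theory \cite{curry}.

Say that a function or measure has $j$ sign changes if its integrals
over some $j+1$ disjoint intervals, taken in order, alternate strictly
in sign. If a compactly supported piecewise polynomial has $j$ sign
changes, its distributional derivative has $j+1$. Indeed, choose $j+1$
points of continuity at which its values alternate; its increments
over the resulting $j+2$ intervals then alternate.

Suppose first that the spectrum is nondegenerate. Then
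$\Omega^{(n-1)}$ is constant on each of the $n$ gaps between
eigenvalues and has $n-1$ sign changes, so its values alternate. For
an affine function $\ell$ put $F=\ell\Omega'-\Omega$. We have
\begin{equation}
F^{(n-1)}=\ell\,\Omega^{(n)}+[(n-1)\ell'-1]\,\Omega^{(n-1)}.
\label{count}
\end{equation}
The first term consists of atoms at the $n+1$ eigenvalues. If the
second term vanishes, there are at most $n$ sign changes. Otherwise
each interior atom lies between steps of opposite sign and adds no
sign change, while the two end atoms add at most two. In either case
(\ref{count}) has at most $n+1$ sign changes, and so $F$ has at most
two.

If $T$ were not convex, a slightly raised chord $\ell$ would make
$F=\Omega'(\ell-T)$ take the signs $+,-,+$ at three successive points
of $(0,E^*)$. Since $F(E^*)=-\Omega(E^*)<0$, there would be three sign
changes. Thus $T$ is convex. On $(0,E_1)$ we have
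$\Omega\propto E^{n-1}$ and $T=E/(n-1)$, which gives the bound on the
slope. For a degenerate spectrum we split the levels and pass to the
limit, using (c).

It is convenient to introduce the variables
\begin{equation}
\theta=\frac{n-1}{n}\,T,\qquad \lambda=n\theta-E .
\end{equation}
By the result just proved, $\lambda(\theta)$ is nonnegative and
convex, tends to zero with $\theta$, and satisfies
\begin{equation}
C=(n-1)\left[1-\lambda'(\theta)/n\right]. \label{C}
\end{equation}

\textbf{Equipartition}. The next step is to show that, at every
positive temperature,
\begin{equation}
(E_k+\lambda)\langle p_k\rangle=(1-w_k)\theta,\quad
w_k\ge0,\quad \sum_{k=0}^n w_k=1. \label{equi}
\end{equation}
The Rayleigh--Jeans law with chemical potential $-\lambda$ would give
each level the share $\theta$. According to (\ref{equi}), no level
exceeds its share, and the total deficit is exactly one share.

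The region $p_k\ge s$ of the simplex is a copy of the whole simplex,
shrunk by the factor $1-s$ towards the $k$-th vertex (a related
rescaling is used in \cite{fine}). Therefore, for $0\le s<1$,
\begin{equation}
\Prob[p_k\ge s]=\frac{(1-s)^{n-1}}{\Omega(E)}\,
\Omega\Big(\frac{E-sE_k}{1-s}\Big). \label{shrink}
\end{equation}
By (b), $\Omega^{1/(n-1)}$ lies below its tangent at $E$ on its
support. With $x_+=\max(x,0)$, this says that
$\Omega(E')\le\Omega(E)[(E'+\lambda)_+/n\theta]^{n-1}$ for all $E'$.
Hence
\[
\Prob[p_k\ge s]\le
\Big(1-s\,\frac{E_k+\lambda}{n\theta}\Big)_+^{n-1}.
\]
Integration over $s$ gives $(E_k+\lambda)\langle p_k\rangle\le\theta$.
The $n+1$ left sides sum to $E+\lambda=n\theta$, and (\ref{equi})
follows.

\textbf{Phase transitions}. Fix any integer $g\ge1$ with $E_g>0$.
Usually $g$ is the multiplicity of the ground state, but nearly
degenerate levels may be included. Put $m=n+1-g$, and define
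\begin{equation}
G_j(\lambda)=\sum_{k=g}^n\frac{1}{(E_k+\lambda)^j},\qquad
\nu(\lambda)=\frac{G_1(\lambda)^2}{G_2(\lambda)} .
\end{equation}
The Cauchy--Schwarz inequality gives $\nu\le m$ and
$\nu'=2G_1(G_1G_3-G_2^2)/G_2^2\ge0$. The function $\Theta=1/G_1$ has
derivative $1/\nu$, so it is increasing and concave. Let
\begin{equation}
\theta_c=\Theta(0),\qquad T_c=\frac{n\theta_c}{n-1},\qquad
\nu_c=\nu(0).
\end{equation}
Let $\lambda_*(\theta)$ be zero for $\theta\le\theta_c$, and the
inverse of $\Theta$ for $\theta>\theta_c$. This function is convex,
and inserting it in (\ref{C}) gives the Rayleigh--Jeans curve
\begin{equation}
C_*(T)=\begin{cases} n-1, & T\le T_c,\\
(n-1)[1-\nu(\lambda_*)/n], & T>T_c.\end{cases}
\end{equation}
It is analytic except at $T_c$, where it drops by $(1-1/n)\nu_c$. Our
main result is that, \emph{for all $T>0$ and $0<h<1$},
\begin{equation}
C_*\Big(\frac{T}{1-h}\Big)-\frac{4g}{h^2}\le C(T)\le
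C_*\big((1-h)T\big)+\frac{4g}{h^2}, \label{main}
\end{equation}
\emph{and that the condensate $P=\sum_{k<g}\langle p_k\rangle$
satisfies}
\begin{equation}
0\le P-\Big(1-\frac{T}{T_c}\Big)_+\le\frac{1+\sqrt g}{\sqrt{\nu_c}}.
\label{cond}
\end{equation}

In particular, between $(1-h)T_c$ and any temperature above
$T_c/(1-h)$ the true specific heat falls by at least
$(1-1/n)\nu_c-8g/h^2$. Although $C$ is in general continuous, when
$\nu_c\gg g$ it thus reproduces the jump within a relative temperature
interval of order $\sqrt{g/\nu_c}$. For the smallest systems the
bounds are valid but uninformative.

The proof starts from the normalisation of the populations, which by
(\ref{equi}) gives
\begin{equation}
G_1(\lambda)\le\frac1\theta\le G_1(\lambda)+\frac g\lambda .
\label{sand}
\end{equation}
Indeed, for $\lambda>0$ we have
$1/\theta=\sum_k(1-w_k)/(E_k+\lambda)$, in which the $w_k$ remove at
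most the ground-state term $1/\lambda$. For $\lambda=0$ we have
$w_0=1$, and the left inequality again holds. In particular
$\lambda\ge\lambda_*$. Set $\alpha=h/2$. In view of (\ref{C}), it
suffices to show that
\begin{equation}
\lambda_*'(\theta_2)\ge\lambda'(\theta_0)-\frac{g}{\alpha^2},\qquad
\lambda'(\theta_2)\ge\lambda_*'(\theta_0)-\frac{g}{\alpha^2}
\label{slopes}
\end{equation}
whenever $\theta_0=(1-h)\theta_2$.

For the first inequality let $K=\lambda'(\theta_0)$. We may assume
that $K>g/\alpha^2$, so that $\eta=g/(K\alpha)<\alpha$. Put
$\theta_1=\theta_0/(1-\alpha)$ and $\lambda_i=\lambda(\theta_i)$.
Convexity gives $\lambda_1-\lambda_0\ge K\alpha\theta_1$, whence
$g/\lambda_1\le\eta/\theta_1$. By (\ref{sand}),
\[
\theta_0\le\Theta(\lambda_0)<\Theta(\lambda_1)
\le\frac{\theta_1}{1-\eta}<\theta_2 .
\]
The slope of $\lambda_*$ at $\theta_2$ is at least that of its chord
from $\Theta(\lambda_0)$ to $\Theta(\lambda_1)$. Thus
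\[
\lambda_*'(\theta_2)\ge\frac{K\alpha}{\alpha+\eta/(1-\eta)}
\ge K-\frac{K\eta}{\alpha}=K-\frac{g}{\alpha^2}.
\]

For the second inequality let $K=\lambda_*'(\theta_0)$, which we may
assume positive. Now put $\theta_1=(1-\alpha)\theta_2$ and
$\lambda_1=\lambda_*(\theta_1)$. By convexity, both $\lambda_1$ and
$\lambda_*(\theta_2)-\lambda_1$ are at least $K\alpha\theta_2$. Since
$\lambda\ge\lambda_*$, there is a $\bar\theta\le\theta_1$ with
$\lambda(\bar\theta)=\lambda_1$. By (\ref{sand}),
$1/\bar\theta\le1/\theta_1+g/\lambda_1$, so that
$\theta_1-\bar\theta\le g\theta_2^2/\lambda_1\le g\theta_2/(K\alpha)$.
The convexity of $\lambda$ then gives
\[
\lambda'(\theta_2)\ge
\frac{\lambda_*(\theta_2)-\lambda_1}{\theta_2-\bar\theta}
\ge\frac{K\alpha}{\alpha+g/(K\alpha)}\ge K-\frac{g}{\alpha^2}.
\]
This proves (\ref{slopes}), and with it (\ref{main}).

Turning to (\ref{cond}), we see from (\ref{equi}) that
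$1-P\le\theta G_1(0)=T/T_c$, which gives the lower bound. Put
$u=\lambda/\theta$. If $u\ge\sqrt{g\nu_c}$, then
$P\le g/u\le\sqrt{g/\nu_c}$. Otherwise let
$t_k=\min(\theta,\theta_c)/E_k$ for $k\ge g$, so that
$\sum t_k=\min(T/T_c,1)$ and $\sum t_k^2\le1/\nu_c$. Since
$\theta/(E_k+\lambda)\ge t_k/(1+ut_k)\ge t_k-ut_k^2$, equation
(\ref{equi}) gives
\[
1-P\ge\sum t_k-\max t_k-u\sum t_k^2 .
\]
The last two terms are at most $1/\sqrt{\nu_c}$ and $\sqrt{g/\nu_c}$
in size, and the upper bound follows.

\textbf{Critical region}. We now determine how the jump is rounded.
Let $g$ be the multiplicity of the ground state, and let
$E_c=m\theta_c$ be the harmonic mean of the excited levels, which we
take to be not all equal. Define
\[
\gamma=\frac{\nu_c}{m-\nu_c},\quad
\varepsilon=\frac{1}{\sqrt{\gamma(m+1)}},\quad
E=\frac{E_c}{1+\varepsilon x},
\]
the last relation fixing the scaled energy $x$. For $k\ge g$ let $a_k$
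be a positive multiple of $1/E_k-1/E_c$, normalised by
$\sum a_k^2=1$. Consider any sequence of systems, with $g$ fixed, such
that
\begin{equation}
\nu_c\to\infty,\qquad m-\nu_c\to\infty,\qquad \max|a_k|\to0.
\label{hyp}
\end{equation}
Write $I_j(x)=\int_{-\infty}^x(x-z)^j\varphi(z)\,\rd z$, where
$\varphi$ is the standard normal density. Then \emph{for each fixed
$x$}
\begin{equation}
\frac{P}{\varepsilon}\to\frac{I_g}{I_{g-1}},\qquad
\frac1\gamma\Big(\frac{n-1}{C}-1\Big)\to-(\ln I_{g-1})''.
\label{scal}
\end{equation}

To see this, note that before conditioning the excited populations
have density proportional to $(1-\sum_{k\ge g}p_k)^{g-1}$ where the
bracket is positive. Substitute $E_kp_k=Eq_k$, with $q$ on the
$(m-1)$-simplex. The Jacobian is proportional to $E^{m-1}$. Define $Z$
by $E_c\sum q_k/E_k=1+\varepsilon Z$, so that the ground-state
population is $\varepsilon(x-Z)E/E_c$. Let $J_j$ be defined like
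$I_j$, but with the density of $Z$ for uniform $q$ in place of
$\varphi$. We obtain the exact formulae
\begin{equation}
\Omega\propto E^{n-1}J_{g-1}(x),\qquad
P=\frac{\varepsilon}{1+\varepsilon x}\,\frac{J_g(x)}{J_{g-1}(x)}.
\label{exact}
\end{equation}
Put $L=\ln J_{g-1}$ and $\rho=(1+\varepsilon x)/[(n-1)\varepsilon]$.
Since $E\,\rd x/\rd E=-(n-1)\rho$ and $E\,\rd\rho/\rd E=-\rho$,
differentiation gives $(n-1)T=E/(1-\rho L')$ and
\begin{equation}
\frac{n-1}{C}-1=-\rho^2\,\frac{(n-1)L''+(L')^2}{(1-\rho L')^2}.
\label{exactC}
\end{equation}

Represent $q_k$ as $\xi_k/\sum_l\xi_l$, with independent unit
exponential variables $\xi_k$. Then
\[
Z=\frac{\sqrt{m(m+1)}}{\sum_l\xi_l}\sum_k a_k(\xi_k-1).
\]
By (\ref{hyp}), Lyapunov's theorem, and the law of large numbers, $Z$
is asymptotically standard normal (compare \cite{rzeszut}). Its
density is log-concave. By (c), therefore, $J_g$, $J_{g-1}$, and the
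first two derivatives of $J_{g-1}$ converge to their Gaussian
counterparts. Finally, $\varepsilon^2\le1/\nu_c\to0$, so that
$(n-1)\rho^2\sim\gamma$, and $\rho\to0$ because
$\gamma/m\le1/(m-\nu_c)$. Equations (\ref{exact}) and (\ref{exactC})
now give (\ref{scal}).

For a unique ground state the result is
\begin{equation}
P/\varepsilon\to x+\varphi(x)/\Phi(x), \label{g1}
\end{equation}
where $\Phi=I_0$ is the normal distribution function. The mechanism, a
Gaussian cut off by a constraint, is known from the canonical ideal
Bose gas \cite{koch}. The form proposed in \cite{white} comes from
applying the Rayleigh--Jeans law to the ground state as well, and in
the present variables is $\frac12(x+\sqrt{x^2+4})$. It has the right
asymptotes as $x\to\pm\infty$, but at the critical energy it gives
$1$, whereas the true limit is $\sqrt{2/\pi}$.

\textbf{Nondegenerate spectra}. For $g=1$ the first singularity found
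in \cite{bhh} lies at $T=E_1/(n-1)$, whereas $T_c=E_c/(n-1)$. The
abrupt change is thus located by the harmonic mean of the excitation
energies, which can far exceed the gap. For the equally spaced levels
$E_k=k$ considered in \cite{bhh}, we find $T_c\sim1/\ln n$ and
$\nu_c\sim6(\ln n)^2/\pi^2$. The jump is a vanishing fraction of $C$,
and no nonanalyticity appears in the large-deviation limit of
\cite{reimann}. Because the error in (\ref{main}) does not grow with
$n$, the jump is nevertheless resolved, and (\ref{cond}) gives
$P=(1-T/T_c)_++O(1/\ln n)$ uniformly in $T$.

\textbf{Degenerate spectra}. A system with two distinct levels shows
that the error in (\ref{main}) is of the best possible order. Take
$g\ge3$ states at energy $0$ and $m$ at energy $1$. Then
$\Omega\propto E^{m-1}(1-E)^{g-1}$, and
\[
\frac1T=\frac{m-1}{E}-\frac{g-1}{1-E},\quad
\frac{1}{CT^2}=\frac{m-1}{E^2}+\frac{g-1}{(1-E)^2}.
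\]
Here $\theta_c=1/m$ and $\nu=m$, so that $C_*<g$ above $T_c$. Let
$m\to\infty$ at $T=T_c/(1-h')$, where $h<h'<1$. The first equation
gives $(g-1)/(1-E)\sim h'm$, and the second gives
$C\to(g-1)(1-h')^2/h'^2$. Now let $h'\downarrow h$, with $h$ small and
$g$ large. We see that neither the power $h^{-2}$ nor the factor $g$
can be improved, and that the constant $4$ cannot be reduced below
$1$.

As a further example, take $N$ spin-$\frac12$ particles whose
Hamiltonian is a sum of uniformly bounded terms. Each term acts on a
bounded number of spins, and each spin enters a bounded number of
terms. Suppose that the ground multiplicity $g$ is fixed, that the gap
is at least $\re^{-o(N)}$, and that the mean $\bar H$ and variance $v$
of the eigenvalues are of order $N$. The terms fall into a bounded
number of groups, with disjoint supports within each group. The
convexity of $\ln{\rm tr}\exp$ and Hoeffding's lemma then give
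$2^{-N}\sum_k\re^{tY_k}\le\re^{O(N)t^2}$, where $Y_k=E_k-\bar H$. So
the $Y_k$ have fourth moment $O(N^2)$, and an exponentially small
fraction of the levels lies below $\bar H/2$. In the identity
\[
\frac1{E_k}=\frac1{\bar H}-\frac{Y_k}{\bar H^2}
+\frac{Y_k^2}{\bar H^2E_k}\qquad(k\ge g)
\]
the last term therefore has root mean square $O(N^{-2})$, while that
of the middle term is of order $N^{-3/2}$. As $1/\gamma$ is the
relative variance of the numbers $1/E_k$, we obtain
$\gamma\sim\bar H^2/v$, which is of order $N$. Also
$\max|a_k|\le2^{-N/2}\re^{o(N)}$, so (\ref{hyp}) holds. The specific
heat falls at $T_c$ from about $2^N$ to $O(2^N/N)$. The critical
region has relative width $\varepsilon$ in energy, of order
$(N2^N)^{-1/2}$, which proves the exponential sharpness predicted in
\cite{white}.

\textbf{Density matrix and fluctuations}. The density matrix
$\hat\mu_E$ of the ensemble is diagonal, with largest eigenvalue
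$\|\hat\mu_E\|=\max_k\langle p_k\rangle$. The coordinate
${\rm Re}\,\psi_k$ has variance $\langle p_k\rangle/2$. It was
conjectured in \cite{mge} that no function with Lipschitz constant one
is less concentrated than the most spread-out coordinate. Let $A$ and
$c$ denote positive absolute constants, whose values may change from
line to line. We show that \emph{for $0<E<E_n$ and any real $f$ with
$|f(\psi)-f(\psi')|\le\|\psi-\psi'\|$ there is a number $M$ such that}
\begin{equation}
\Prob\big[|f-M|>t\big]\le A\exp\big(-ct^2/\|\hat\mu_E\|\big)
\label{levy}
\end{equation}
\emph{for all $t>0$}. A bound of this form is known for a different
ensemble, the Gaussian adjusted projected measure \cite{teufel}.

We use the fact that a log-concave density with mean zero and variance
one is at least $c$ on $[-c,c]$, and at most $A\re^{-c|x|}$ everywhere
\cite{kim}. It follows that a nonnegative log-concave variable $W$
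with mean $\bar W$ has density at most $A/\bar W$ on $[0,\bar W/2]$,
and hence that
\begin{equation}
\Prob[W\le s\bar W]\le As . \label{small}
\end{equation}

We first centre the section, as in \cite{mge,reimann}. Let $\beta$
maximise $\sum_k\ln[1+\beta(E_k-E)]$, and put
$d_k=1/[1+\beta(E_k-E)]>0$. Let $b_k\propto d_k(E_k-E)$, with
$\sum b_k^2=1$. Stationarity gives $\sum b_k=0$. The linear map
$p_k=d_ky_k$ carries the section $\sum b_ky_k=0$ of the simplex onto
the section at energy $E$, and preserves uniformity. On the whole
simplex $\sum b_ky_k$ has mean zero and variance $1/[(n+1)(n+2)]$.
Applying (\ref{shrink}) to the levels $b_k$ at energy zero, with $s$ a
small multiple of $1/n$, we find from the density bounds that
$\langle y_k\rangle\ge c/n$. Thus
\begin{equation}
\Lambda^2:=\max_kd_k/n\le A\|\hat\mu_E\|. \label{lip}
\end{equation}

Let $\cG$ be the Gaussian measure on ${\mathbb C}^{n+1}$ with density
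proportional to $\re^{-\|z\|^2}$, and let $\cG_0$ be $\cG$ conditioned
on the vanishing of $Q=\sum b_k|z_k|^2$. Under $\cG$ the variable $Q$
is log-concave with mean zero and variance one, so its density at zero
is at least $c$. Under $\cG_0$ we have $|z_k|^2=Sy_k$, where $y$ is
uniform on the centred section and $S$ is an independent gamma
variable with mean and variance $n$. Hence $W=\sum b_k^2|z_k|^2$ is
log-concave under $\cG_0$, with mean at least $c$.

Consider the flow $z_k(\tau)=\re^{\tau b_k/2}z_k$. It preserves
Lebesgue measure, since $\sum b_k=0$. Along it $Q$ increases, and
crosses zero at the rate $W$. If $Q(z)=0$ and
$|\tau|\le\min(1,W^{-1/2})$, then $\|z(\tau)-z\|^2\le\tau^2W\le1$, and
\[
\|z(\tau)\|^2-\|z\|^2=\sum_k(\re^{\tau b_k}-1-\tau b_k)|z_k|^2\le1 .
\]
Let $B^+$ be the set of points within unit distance of a set $B$.
Integrating over these flow segments, we obtain
\[
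\cG(B^+)\ge c\int_B\min(W,\sqrt W)\,\rd\cG_0 .
\]
With (\ref{small}) this gives $\cG_0(B)\le As+A\,\cG(B^+)/s$ for
$0<s\le1$, and so
\begin{equation}
\cG_0(B)\le A\sqrt{\cG(B^+)}. \label{transfer}
\end{equation}

Extend $f$ to ${\mathbb C}^{n+1}$ with the same Lipschitz constant,
and let $\tilde f(z)$ be its value at the vector with components
$\sqrt{d_k/n}\,z_k$. This function is $\Lambda$-Lipschitz. If $M$ is
its $\cG$-mean, Gaussian concentration \cite{ledoux} gives
$\cG(|\tilde f-M|>t)\le2\re^{-t^2/\Lambda^2}$. By (\ref{transfer}),
$\cG_0(|\tilde f-M|>t)\le A\re^{-ct^2/\Lambda^2}$. Under $\cG_0$ the
vector $\psi_k=\sqrt{d_k/S}\,z_k$ has the microcanonical distribution,
and $|f(\psi)-\tilde f(z)|\le\Lambda|\sqrt S-\sqrt n|$. The right side
is independent of $\psi$, and by Chebyshev's inequality is at most
$2\Lambda$ with probability at least $3/4$. Therefore
\[
\Prob\big[|f-M|>t+2\Lambda\big]\le\tfrac43\,\cG_0(|\tilde f-M|>t),
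\]
and (\ref{levy}) follows from (\ref{lip}).

In \cite{mge} the energy surface carries its Hausdorff measure. This
has density proportional to $D=[\sum(E_k-E)^2p_k]^{1/2}$ with respect
to ours. Applying (\ref{small}) to $D^2$ and $p_k$ gives
$\langle D^2\rangle\le A\langle D\rangle^2$ and
$\langle p_kD\rangle\ge c\langle p_k\rangle\langle D\rangle$. By the
Cauchy--Schwarz inequality, (\ref{levy}) thus holds for that measure
too, with its own density matrix.

The transition is also one in the size of the fluctuations. For
$k\ge g$, equations (\ref{equi}) and (\ref{sand}) give
$\langle p_k\rangle\le\nu(\lambda)^{-1/2}\le\nu_c^{-1/2}$. By
(\ref{cond}), then, $\|\hat\mu_E\|$ is at most
$(1+\sqrt g)/\sqrt{\nu_c}$ for $T\ge T_c$, and at least $(1-T/T_c)/g$
below $T_c$. The position, size, and sharpness of the transition can
all be read from the two spectral sums $G_1(0)$ and $G_2(0)$, which
gives a definite prediction for any system proposed as a test of the
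ensemble. Which physical dynamics bring a quantum system to this
equilibrium is still an open question.

\end{document}
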